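\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\prg}[1]{\medskip\noindent{\bf #1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\nab}{\nabla}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\bj}{{\bar\jmath}}
\newcommand{\area}{\bar\epsilon}
\newcommand{\st}[2]{$\mathbf{#1}^{\mathrm{#2}}$}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}

\title{Poincar\'e gauge theory in 3D:\\
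       canonical stability of all massive sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all values of the eight parameters for which the three-dimensional,
parity-invariant quadratic Poincar\'e gauge theory with propagating torsion
is canonically stable under linearization around a nondegenerate Minkowski
or (A)dS vacuum. The primary if-constraints define 74 sectors with
propagating modes, and exactly 39 of them are stable. Around Minkowski
space, exactly four families of stable theories are also free of ghosts and
tachyons. Two of them contain the known scalar and spin-2 models. The other
two propagate a massive spin-1 mode, either alone or together with a scalar.
\end{abstract}

\section{Introduction}

Gravity in three dimensions (3D) allows complete answers to questions that
are hard to settle in four. In Poincar\'e gauge theory (PGT), the triad and
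the Lorentz connection are independent fields, so spacetime has torsion as
well as curvature. The 3D model of Mielke and Baekler \cite{MB} has no local
degrees of freedom (DoF), but they appear once terms quadratic in the field
strengths are allowed. The parity-invariant Lagrangian of this kind has
eight parameters. Its weak-field spectrum contains up to six massive states,
with $J^P=0^+$, $0^-$, $1$ and $2$ \cite{HN,BC12}.

Unwanted modes are removed by giving the parameters critical values, at
which additional primary constraints appear. These are the
\emph{if-constraints} (ICs) of Blagojevi\'c and Nikoli\'c \cite{BN}. Chen,
Nester and Yo \cite{CNY,YN} observed that the Poisson brackets of the ICs
may have a larger rank in the full theory than in its linearization. The
weak-field spectrum is then unreliable. The absence of such \emph{constraint
bifurcation} at the vacuum is called \emph{canonical stability under
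linearization}. In four dimensions, the analyses of \cite{YN,BJMT} favor
models whose torsion modes have spin zero.

In 3D, Blagojevi\'c and Cvetkovi\'c \cite{BC13,BCnote} applied this test to
two minimal models, each with two nonzero quadratic couplings. They found
that the $0^+$ model is generically stable and the $0^-$ model unstable, and
they left the higher spins open. Aoki \cite{Aoki} later showed that one
spin-2 model is equivalent to zwei-dreibein gravity \cite{ZDG}, and so has
two DoF on the branch with a symmetric Ricci tensor. These three models
belong to three of the 74 sectors defined below. We know of no nonlinear
stability analysis of the others.

In this paper, we decide the stability of all 74 sectors, around every
nondegenerate Minkowski or (A)dS vacuum (Theorem 1). We then list the stable
theories that have neither ghosts nor tachyons in Minkowski space
(Theorem 2). Two observations make this possible. First, the brackets of all
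primary ICs are given by a few algebraic expressions in the field strengths.
Second, general covariance forces the next bracket matrix in Dirac's
algorithm to be algebraic too, so it has to be computed only at the vacuum.

Our conventions follow \cite{BC12}: $\eta_{ij}=(+,-,-)$, $\ve^{012}=1$, and
the connection is $A^{ij}=-\ve^{ij}{}_k\om^k$. With
$(X\times Y)^i=\ve^i{}_{jk}X^jY^k$ and the wedge sign omitted,
$T=db+\om\times b$ and $R=d\om+\frac12\om\times\om$. We identify a 1-form
$X^i=X^i{}_jb^j$, or a 2-form $Y^i=\frac12Y^{ij}\ve_{jkl}b^kb^l$, with its
matrix of coefficients, and write
$$
X\cdot Y=X_{ij}Y^{ij},\qquad \hat X=(\tr X)\one-X^T,\qquad
X^\vee_i=\ve_{ijk}X^{jk},\qquad (\ve v)_{ij}=\ve_{ijk}v^k .
$$
The 2-form $b\times X$ has the matrix $\hat X$. For a spacelike surface
$\Sigma$ with unit normal $n$ and area form $\area$, we set
$$
P=\one-n\otimes n,\qquad \Om=\ve n,\qquad\text{so that}\quad \Om^2=-P .
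$$
An index $\perp$ is contracted with $n$, and a barred index is projected
with $P$.

\section{Quadratic PGT and its massive modes}

We consider the Lagrangian \cite{BC12,BC13}
\begin{align}
\cL_G={}&-aR^{ij}{}_{ij}-2\Lambda_0
 +\tfrac12T^{ijk}\big(a_1{}^{(1)}T+a_2{}^{(2)}T+a_3{}^{(3)}T\big)_{ijk}
 \nonumber\\
&+\tfrac14R^{ijkl}\big(b_4{}^{(4)}R+b_5{}^{(5)}R+b_6{}^{(6)}R\big)_{ijkl}\,,
\label{L}
\end{align}
without matter. Let $t$ and $r$ be the matrices of the 2-forms $T^i$ and
$R^i$. Their irreducible decomposition reads
\begin{equation}
t=S+\ve v+\alpha\one\,,\qquad r=Q+\ve w+(q+\sigma)\one\,,
\end{equation}
where $S$ and $Q$ are symmetric and traceless, and the constant $q$ is fixed
below. Define
\begin{align*}
h&=\sA t:=a_1S+a_2\,\ve v+a_3\alpha\one\,,\\
f&=\sB r:=b_4Q+b_5\,\ve w+b_6(q+\sigma)\one\,,\qquad E:=a\one+f\,.
\end{align*}
Then $\frac12\cL_G=a\tr r-\Lambda_0+\frac12h\cdot t+\frac12f\cdot r$, and we
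use this normalization from now on.

If the triad is varied by $\delta b^i=U^i{}_jb^j$, the matrices of a fixed
1-form $X$ and of a fixed 2-form $Y$ change by
\begin{equation}
\delta X=-XU\,,\qquad \delta Y=YU^T-Y\tr U\,.                 \label{var}
\end{equation}
Hence the field equations are $Dh+\tau=0$ and $DE+b\times h=0$, with
$$
\tau=h^Tt+E^Tr-\big(\Lambda_0+\tfrac12h\cdot t+\tfrac12f\cdot r\big)\one\,.
$$
Together with the Bianchi identities $DT=R\times b$ and $DR=0$, they take
the matrix form
\begin{subequations}\label{FE}
\begin{align}
\curl h+ht+\tau&=0\,, & \curl f+Et+\hat h&=0\,,               \label{FEa}\\
\dv t+t\,t^\vee&=r^\vee\,, & \dv r+r\,t^\vee&=0\,,            \label{FEb}
\end{align}
\end{subequations}
where $(\curl X)^{il}=\ve^{lkj}\nab_kX^i{}_j$ and $(\dv X)^i=\nab_lX^{il}$.

\prg{Linearization.} The vacuum $t=0$, $r=q\one$ is a solution when
$aq-\Lambda_0-\frac12b_6q^2=0$. Let $(\rot v)^k=\ve^{kij}\nab_iv_j$, let
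$Lv$ be the symmetric traceless part of $\nab_iv_j$, and let $CS$ be the
symmetric part of $\curl S$. Then
\begin{gather*}
\curl(\alpha\one)=\ve\nab\alpha\,,\qquad \curl S=CS-\tfrac12\ve\dv S\,,\\
\curl(\ve v)=Lv+\tfrac12\ve\rot v-\tfrac23(\dv v)\one\,.
\end{gather*}
We label the four modes by $J=+,-,1,2$ and introduce the \emph{critical
parameters}
\begin{equation}
\begin{aligned}
A_+&=a_2, & A_-&=a_1+2a_3, & A_1&=a_1+a_2, & A_2&=a_1,\\
B_+&=b_4+2b_6, & B_-&=b_5, & B_1&=b_4+b_5, & B_2&=b_4.
\end{aligned}
\end{equation}
With $\bar a=a+qb_6$, we also put
\begin{equation}
\begin{aligned}
\mu_0&=\bar a+2a_3, & \mu_1&=\bar a+a_2+qb_4, & \mu_2&=\bar a-a_1,\\
\nu_0&=\bar a-2qb_6, & \nu_1&=\bar a-a_1-qb_5, & \nu_2&=\bar a+qb_4.
\end{aligned}
\end{equation}
The irreducible parts of the linearized equations \eqref{FE} are
\begin{subequations}\label{lin}
\begin{align}
a_2\dv v&=\tfrac32\nu_0\sigma\,, &
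b_5\dv w&=\tfrac32\mu_0\alpha\,,                              \label{lina}\\
A_-\nab\alpha+A_1\rot v&=-2\nu_1w\,, &
B_+\nab\sigma+B_1\rot w&=-2\mu_1v\,,                          \label{linb}\\
a_1CS+a_2Lv&=-\nu_2Q\,, &
b_4CQ+b_5Lw&=-\mu_2S\,,                                       \label{linc}\\
\dv S+\rot v+\nab\alpha&=2w\,, &
\dv Q+\rot w+\nab\sigma&=-2qv\,.                              \label{lind}
\end{align}
\end{subequations}
In \eqref{linb}, we used \eqref{lind} to eliminate $\dv S$ and $\dv Q$.
Equations \eqref{lind} say that the linearized curvature of the flat Cartan
connection of the vacuum is closed. Every solution of \eqref{lin} therefore
comes, locally, from a perturbation of $(b,\om)$.

We call the vacuum \emph{nondegenerate} if the five numbers
\begin{equation}
\kappa_+=\mu_1\nu_0,\quad \kappa_-=\mu_0\nu_1,\quad
\kappa_1=\mu_1\nu_1,\quad \kappa_2=\mu_2\nu_2,\quad
Z=\bar a-a_1+qb_4
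\end{equation}
are nonzero, and we assume this throughout. For $q=0$, the condition is
$$
a(a-a_1)(a+a_2)(a+2a_3)\ne0\,,
$$
which excludes vanishing masses.

\prg{The modes.} The mode $J$ propagates when $A_JB_J\ne0$. Its mass
parameter is\footnote{For $q=0$, compare \cite{HN,BC12}. The sign of $m_2^2$
agrees with \cite{HN,Aoki} and is opposite to that printed in Eq.~(3.6) of
\cite{BC12}. In the two minimal models, $m_\pm^2$ reduce to the (A)dS masses
of \cite{BC13}.}
\begin{equation}
m_J^2=c_J\frac{\kappa_J}{A_JB_J}\,,\qquad c_\pm=3,\quad c_1=4,\quad c_2=1\,.
\label{mass}
\end{equation}
We shall need the solutions themselves. Fields that are not displayed
vanish.
\begin{align*}
0^+:&\quad (\Box+m_+^2)\sigma=0,\qquad v=-\frac{B_+}{2\mu_1}\nab\sigma,
      \qquad Q=-\frac{a_2}{\nu_2}Lv\,;\\
0^-:&\quad (\Box+m_-^2)\alpha=0,\qquad w=-\frac{A_-}{2\nu_1}\nab\alpha,
      \qquad S=-\frac{b_5}{\mu_2}Lw\,;\\
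1:&\quad \rot^2v=m_1^2v,\qquad w=-\frac{A_1}{2\nu_1}\rot v,\qquad
      S=-\frac{B_1}{Z}Lw,\qquad Q=-\frac{A_1}{Z}Lv\,;\\
2:&\quad \dv S=0,\qquad C^2S=m_2^2S,\qquad Q=-\frac{a_1}{\nu_2}CS\,.
\end{align*}
They are verified by substitution in \eqref{lin}. One uses the vacuum
identities
\begin{equation}
CLv=\tfrac12L\rot v\,,\qquad
\dv Lv=\tfrac23\nab\dv v-\tfrac12\rot^2v-2qv\,,               \label{ids}
\end{equation}
the fact that $C$ preserves the condition $\dv S=0$, and, for spin 1, the
relation $\kappa_1+qA_1B_1=Z(\bar a+a_2-qb_5)$.

Each mode has infinitely many independent local solutions, whereas the
kernel of $L$ is finite dimensional. So none of the displayed fields
vanishes for all solutions. Moreover, the values of $t$ at a point, taken
over all solutions, form a Lorentz-invariant subspace. Since the three
irreducible parts of $t$ are inequivalent, this subspace contains every part
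that is excited. The same holds for $r$. We conclude:
\begin{itemize}
\item If the mode $0^+$, $0^-$, $1$ or $2$ propagates, then $t$ and
$r-q\one$ can each take, at a given point, any value in the irreducible
parts
\begin{equation}
0^+:\ \sigma,v,Q;\qquad 0^-:\ \alpha,w,S;\qquad
1:\ v,w,S,Q;\qquad 2:\ S,Q.                                   \label{exc}
\end{equation}
\end{itemize}

\section{Primary if-constraints}

The time components $b^i{}_0$ and $\om^i{}_0$ have vanishing momenta. These
six primary constraints give six secondary ones, the Hamiltonian, momentum
and Lorentz constraints. All twelve are present for any values of the
parameters, and are called \emph{sure} constraints.

On $\Sigma$, we have $T=(tn)\area$ and $R=(rn)\area$. Thus $tn$ and $rn$ are
free of velocities, which enter only through $tP$ and $rP$. The momenta are
the pullbacks of the 1-forms $h^i$ and $E^i$, that is $hP$ and $EP$. The
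kinetic term is $\int_\Sigma(\dot b^ih_i+\dot\om^iE_i)$.

The velocity Hessian of the torsion terms is the map $u\mapsto(\sA u)P$ on
matrices with $un=0$. This space is spanned by $\Om$, $P$, $n\otimes\xi$ and
$s$, where $\xi$ is a tangential vector and $s$ a tangential symmetric
traceless tensor. We have
\begin{equation}
\begin{aligned}
\sA\Om&=a_2\Om\,, &
\sA P&=\tfrac13A_-\one-a_1\,n\otimes n\,,\\
\sA s&=a_1s\,, &
\sA(n\otimes\xi)&=\tfrac12A_1\,n\otimes\xi+\tfrac12(a_1-a_2)\,\xi\otimes n\,,
\end{aligned}                                                 \label{hess}
\end{equation}
and similarly for $\sB$. A null vector $u$ of the torsion Hessian obeys
$\sA u=x\otimes n$ for some vector $x$. A null vector $k$ of the curvature
Hessian obeys $\sB k=z\otimes n$. The corresponding ICs are
\begin{subequations}\label{IC}
\begin{align}
\phi[u]&=\int u\cdot(h-\sA t)\,\area=\int\big(U_ih^i-x_iT^i\big)\,,
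 & U&=-u\Om\,,\\
\Phi[k]&=\int k\cdot(f-\sB r)\,\area=\int\big(K_if^i-z_iR^i\big)\,,
 & K&=-k\Om\,,
\end{align}
\end{subequations}
where $h$ and $f=E-a\one$ now stand for the momenta. They are listed in
Table 1, which is the list of \cite{BC13} in our notation. The number of
components of $\phi_J$ or $\Phi_J$ is $d_\pm=1$, $d_1=d_2=2$.

\begin{center}
\begin{tabular}{c|ccc|ccc}
\multicolumn{7}{c}{Table 1. The if-constraints $\phi_J$ and $\Phi_J$}\\
\hline\hline
$J$ & $\phi_J$ exists if & $u$ & $x$ & $\Phi_J$ exists if & $k$ & $z$\\
\hline
$+$ & $a_2=0$ & $\Om$ & $0$ & $b_4+2b_6=0$ & $P$ & $-b_4n$\\
$-$ & $a_1+2a_3=0$ & $P$ & $-a_1n$ & $b_5=0$ & $\Om$ & $0$\\
$1$ & $a_1+a_2=0$ & $n\otimes\xi$ & $a_1\xi$
    & $b_4+b_5=0$ & $n\otimes\xi$ & $b_4\xi$\\
$2$ & $a_1=0$ & $s$ & $0$ & $b_4=0$ & $s$ & $0$\\
\hline\hline
\end{tabular}
\end{center}

A \emph{sector} is the set of theories with given
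$$
\cA=\{J:A_J=0\}\,,\qquad \cB=\{J:B_J=0\}\,.
$$
Because of the linear relations among the critical parameters, $\cA$ has ten
possible values. They are the empty set, the four singletons, $\{+,-\}$,
$\{-,1\}$, $\{-,2\}$, $\{+,1,2\}$ and the full set. The values of $\cB$ are
obtained by interchanging $+$ and $-$. In 74 of the 100 sectors, some label
lies outside $\cA\cup\cB$, so that at least one mode propagates. We call an
IC \emph{paired} if its label lies in $\cA\cap\cB$, and \emph{unpaired}
otherwise.

\section{Poisson brackets of the if-constraints}

Let $\delta_F$ be the variation of $(b,\om)$ generated by $F$, taken at
fixed momenta. Then $\{F,G\}=\delta_GF-\delta_FG$. By \eqref{IC}, $\phi[u]$
generates $\delta b=U$, $\delta\om=0$, while $\Phi[k]$ generates
$\delta b=0$, $\delta\om=K$. The smearing tensors depend on $b$ through $n$,
and a different choice of this dependence changes the brackets only by ICs.
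Below, $\sim$ means equality on the primary constraint surface, up to a
nonzero numerical factor and contraction with the smearing tensors.

\prg{Torsion constraints.} For $\phi_-$ and $\phi_1$, Table 1 gives
$U=\theta\times b$ and $x=-a_1\theta$, where $\theta$ is normal or
tangential to $\Sigma$, respectively. Both constraints are thus of the form
$$
\cK[\theta]=\int\theta_i\,(b\times h+a_1T)^i\,.
$$
One integration by parts gives
\begin{equation}
\int\big[\theta_iD(\theta'\times b)^i-\theta'_iD(\theta\times b)^i\big]
 =\int(\theta\times\theta')_iT^i\,.                           \label{parts}
\end{equation}
For field-independent parameters, it follows that
$\{\cK[\theta],\cK[\theta']\}=\cK[\theta\times\theta']$. To remain normal or
tangential, $\theta$ must rotate with the triad,
$\delta_{\theta'}\theta=\theta'\times\theta$. This changes the result to
$-\cK[\theta\times\theta']$. Hence $\phi_-$ commutes weakly with itself and
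with $\phi_1$. The bracket of $\phi_1$ with itself is proportional to
$(\hat h+a_1t)_{\perp\perp}=A_-\alpha$.

Next, $\phi_+=\int\zeta\,b_ih^i$ rescales the triad on $\Sigma$ and commutes
with itself. For normal $\theta$, it changes $\cK[\theta]$ by
$\cK[\zeta\theta]\approx0$. In turn, $\cK[\theta]$ changes $\phi_+$ by
$\int\zeta\,\theta_i(b\times h)^i\approx-a_1\int\zeta\,\theta_iT^i$.

All remaining brackets occur only for $a_1=0$. They are then algebraic and
linear in $h=a_2\,\ve v+a_3\alpha\one$. For two constraints $\phi_2$, the
result is $\int([U,U']b)_ih^i$. Here $[U,U']$ is proportional to $\Om$, so
the bracket is proportional to $P\cdot h=A_-\alpha$. The bracket of $\phi_-$
with $\phi_2$ has spin 2 under rotations about $n$, and vanishes because $h$
has no such part. Two different constraints among $\phi_+,\phi_1,\phi_2$
coexist only if $a_1=a_2=0$. Then $h\propto\one$, and their bracket vanishes
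by rotational symmetry. The only nonzero brackets are therefore
\begin{equation}
\{\phi_1,\phi_1\}\sim A_-\alpha\,,\qquad
\{\phi_2,\phi_2\}\sim A_-\alpha\,,\qquad
\{\phi_+,\phi_-\}\sim a_1t_{\perp\perp}\,.                    \label{pp}
\end{equation}

\prg{Curvature constraints.} Here
$\{\Phi[k],\Phi[k']\}=\int(z'_iDK^i-z_iDK'^i)$, which vanishes if $b_4=0$.
For $\Phi_+$ and $\Phi_1$, we have $K=\theta\times b$ and $z=-b_4\theta$, so
\eqref{parts} applies. For $\Phi_-$, we have $K=\zeta b$ and $z=0$, and we
use $n_ib^i=0$ on $\Sigma$. The only nonzero brackets are
\begin{equation}
\{\Phi_1,\Phi_1\}\sim b_4t_{\perp\perp}\,,\qquad
\{\Phi_+,\Phi_-\}\sim b_4t_{\perp\perp}\,,\qquad
\{\Phi_+,\Phi_1\}\sim b_4t_{\bi\perp}\,.                      \label{PP}
\end{equation}

\prg{Mixed brackets.} On the primary surface, we can choose the velocities
and the normal components of $E$ so that $E-a\one-\sB r=0$ as a full matrix.
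The variations of $k$ and $\area$ then drop out of $\delta_\phi\Phi$, and
\eqref{var} yields
\begin{equation}
\{\Phi[k],\phi[u]\}\approx-\int\Big[k\cdot(EU)
 +z\cdot\big(rU^T-r\tr U\big)n-x\cdot\hat Kn\Big]\area\,.     \label{mixed}
\end{equation}
For different labels, the field-independent terms cancel by rotation and
reflection symmetry. Inserting the entries of Table 1 gives Table 2, in
which ${}^TQ$ is the tangential traceless part of $Q$. For example, for
$\Phi_+$ and $U=n\otimes\xi$, the square bracket equals
$f(\xi,n)-b_4r(n,\xi)=B_1(\ve w)(\xi,n)$.

\begin{center}
\begin{tabular}{c|cccc}
\multicolumn{5}{c}{Table 2. The brackets $\{\Phi_J,\phi_{J'}\}$}\\
\hline\hline
 & $\phi_+$ & $\phi_-$ & $\phi_1$ & $\phi_2$\\
\hline
$\Phi_+$ & $\nu_0+\cdots$ & $b_5w_\perp$ & $B_1w_\bi$
         & $b_4{}^TQ_{\bi\bj}$\\
$\Phi_-$ & $0$ & $\mu_0+\cdots$ & $b_4Q_{\bi\perp}$ & $b_4{}^TQ_{\bi\bj}$\\
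$\Phi_1$ & $b_4r_{\bi\perp}$ & $b_4r_{\bi\perp}$ & $Z+\cdots$
         & $b_4r_{\bi\perp}$\\
$\Phi_2$ & $0$ & $0$ & $b_5w_\bi$ & $\bar a+\cdots$\\
\hline\hline
\end{tabular}
\end{center}

Each diagonal entry is the displayed constant times a nondegenerate form,
plus terms that vanish at the vacuum. When $A_J=B_J=0$, the square of this
constant is $\kappa_J$.

\prg{The reduced matrix.} None of the brackets contains derivatives of the
smearing tensors. If $X_M$ denotes all primary ICs, then
$\{X_M,X_N\}\approx\Delta_{MN}\,\delta$, where $\Delta$ is an algebraic
function of $y:=(t,r)$ and $n$. At the vacuum, the block $\Delta_{pp}$ of
the paired ICs is invertible and all other entries vanish. The rank there is
$2d$, with $d=\sum_{J\in\cA\cap\cB}d_J$. Near the vacuum,
\begin{equation}
\rank\Delta=2d+\rank\cD\,,\qquad
\cD:=\Delta_{uu}-\Delta_{up}\Delta_{pp}^{-1}\Delta_{pu}\,,    \label{D}
\end{equation}
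where the subscript $u$ refers to the unpaired ICs. We denote these by
$\psi_i$. Then $\cD$ is the matrix of their Dirac brackets $\{\,,\}^*$ with
respect to the paired ICs.

\section{Canonical stability of the general theory}

Consider the data induced by the vacuum on a totally geodesic surface. We
work \emph{near the vacuum}. This means that the canonical variables, the
multipliers of the ICs and finitely many of their spatial derivatives are
close to these data. The multipliers are included because they are
components of $t$ and $r$. A set of constraints is \emph{regular} if the
constraints and their spatial derivatives have independent differentials. A
local function that vanishes on the constraint surface is then a combination
of them. We use the criterion of \cite{YN,BC13} in the following form.

\prg{Definition.} A theory is \emph{canonically stable} if, near the vacuum,
\begin{itemize}
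\item[(i)] Dirac's algorithm ends with a regular set of constraints, whose
linearization is the complete set of constraints of the linearized theory;
\item[(ii)] each bracket matrix met in the algorithm has, on the constraint
surface, the same rank as in the linearized theory.
\end{itemize}

\prg{Theorem 1.} {\it Let the vacuum be nondegenerate, and let at least one
mode propagate. The theory \eqref{L} is canonically stable if and only if
its sector has a boldface entry in Table 3. This entry,
$6-\sum_{J\in\cA\cup\cB}d_J$, is the number of DoF of the nonlinear theory
near the vacuum. There are 39 stable and 35 unstable sectors.}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccccccccc}
\multicolumn{10}{c}{Table 3. Canonical stability of all sectors}\\
\hline\hline
$\cB\,\backslash\,\cA$ & $\emptyset$ & $+$ & $-$ & $1$ & $2$ & ${+},{-}$
 & ${-},1$ & ${-},2$ & ${+},1,2$\\
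\hline
$\emptyset$ & \st{6}{II} & \st{5}{II} & \st{5}{II} & a & a & c
 & \st{3}{I} & \st{3}{I} & a\\
$+$ & \st{5}{II} & \st{5}{II} & d & a & a & \st{4}{II}
 & \st{2}{III} & d & a\\
$-$ & \st{5}{II} & \st{4}{I} & \st{5}{II} & e & e & \st{4}{II}
 & \st{3}{I} & \st{3}{I} & --\\
$1$ & b & b & b & \st{4}{II} & a & b & \st{3}{II} & e & a\\
$2$ & \st{4}{I} & \st{3}{I} & \st{3}{I} & a & \st{4}{II} & c
 & \st{1}{III} & \st{3}{II} & a\\
${+},{-}$ & c & \st{4}{II} & \st{4}{II} & c & c & \st{4}{II}
 & \st{2}{III} & e & --\\
${+},1$ & b & b & b & \st{3}{II} & a & b & \st{2}{III} & -- & a\\
${+},2$ & \st{3}{I} & \st{3}{I} & d & a & \st{3}{II} & \st{2}{II}
 & -- & d & a\\
${-},1,2$ & \st{1}{I} & -- & \st{1}{I} & \st{1}{I} & \st{1}{I} & --
 & \st{1}{I} & \st{1}{I} & --\\
\hline\hline
\end{tabular}
\end{center}

The modes of a sector are those whose labels occur in neither its row nor
its column. A dash marks a sector without modes, and the row and column of
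the full set are omitted. The letters and Roman numerals refer to the cases
of the proof, which occupies the rest of this section.

\subsection*{Constraint bifurcation}

Suppose that the theory is stable. By (ii) and \eqref{D}, $\cD$ vanishes on
the constraint surface. By (i), its linearization then vanishes on every
solution of the linearized theory. The second term in $\cD$ is quadratic in
the perturbation, so we obtain a necessary condition:
\begin{itemize}
\item In a stable theory, the brackets among the unpaired ICs vanish, to
first order, on all propagating modes.
\end{itemize}
Comparing \eqref{pp}, \eqref{PP} and Table 2 with \eqref{exc}, we see that
this condition fails in the following five cases.
\begin{itemize}
\item[(a)] $\phi_1$ or $\phi_2$ is unpaired, and $0^-$ propagates. The
bracket of that constraint with itself is $A_-\alpha$, and $A_-\ne0$.
\item[(b)] $\Phi_1$ is unpaired, and spin 2 propagates. The bracket of
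$\Phi_1$ with itself is $b_4t_{\perp\perp}$, and $b_4\ne0$.
\item[(c)] Spin 1 or spin 2 propagates, and either $\phi_+,\phi_-$ are both
unpaired with $a_1\ne0$, or $\Phi_+,\Phi_-$ are both unpaired with
$b_4\ne0$. Their bracket is a nonzero multiple of $t_{\perp\perp}$.
\item[(d)] $\phi_-$ and $\Phi_+$ are both unpaired, and spin 1 propagates.
Their bracket is $b_5w_\perp$, and $b_5\ne0$.
\item[(e)] One of the modes $0^+,1,2$ propagates, and either $\phi_2$ and
one of $\Phi_+,\Phi_-,\Phi_1$ are unpaired, or $\phi_1$ and $\Phi_-$ are.
Their bracket contains $b_4Q$, and $b_4\ne0$.
\end{itemize}
Every lettered entry of Table 3 falls under the case that it names. These 35
sectors are unstable. In each of them there is a linear wave with the
following property. Either it is not tangent to any family of exact
solutions, or the rank of $\Delta$ jumps along that family.

\subsection*{Sectors of constant rank}

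In the other 39 sectors, one of three arguments gives $\rank\Delta\le2d$,
and hence $\cD=0$.
\begin{itemize}
\item[(I)] If one member of each pair $(\phi_J,\Phi_J)$ is left out, the
remaining ICs commute with one another. Then $\Delta$ has an isotropic
subspace of codimension $d$, so its rank is at most $2d$.
\item[(II)] There is at most one unpaired component. Then $\Delta$ is
antisymmetric of size at most $2d+1$, so its rank is at most $2d$. In the
sector $\cA=\{+,-\}$, $\cB=\{+,2\}$, this applies after we discard $\Phi_2$,
which commutes with all the ICs.
\item[(III)] $\cA=\{-,1\}$, and argument (I) applies wherever $w=0$. Indeed,
$\phi_-$ and $\phi_1$ commute, and their brackets with the unpaired $\Phi_+$
or $\Phi_2$ vanish or are proportional to $w$.
\end{itemize}
In cases (I) and (II), $\cD(y,n)$ vanishes identically.

In case (III), the condition $w=0$ follows from the dynamics. Here
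$h=a_1(t^T-\frac12\one\tr t)$, so that $b\times h+a_1T=0$ identically.
Preserving $\phi_-$ and $\phi_1$ in time amounts, modulo the sure
constraints, to $D(b\times h+a_1T)=0$ with $Dh=-\tau$ and $DT=R\times b$.
This reads $(th^T+a_1r-\tau)^\vee=0$. The torsion terms cancel because $h^T$
commutes with $t$, and we are left with $[(a-a_1)r+f^Tr]^\vee=0$. Let $r_s$
and $f_s$ be the symmetric parts of $r$ and $f$. They commute, so the
condition becomes
\begin{equation}
(a-a_1)\,\ve w+\tfrac12\big[(f_s-b_5r_s)\,\ve w+\ve w\,(f_s-b_5r_s)\big]=0\,.
\label{w}
\end{equation}
This is a homogeneous linear equation for $w$. At the vacuum, its matrix is
$\nu_1\one$. Near the vacuum, its only solution is therefore $w=0$.

\subsection*{Completion of the algorithm}

The condition $\cD=0$ is not yet sufficient. The bracket of a primary with a
secondary constraint could be a differential operator that reduces to a
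matrix only at the vacuum. We now exclude this. The idea of deducing
ultralocality from the freedom to choose the lapse goes back to the work of
Teitelboim, Hojman and Kucha\v r on geometrodynamics \cite{HKT}.

\prg{Lemma.} {\it In the sectors {\rm(I)--(III)}, near the vacuum, each
unpaired constraint $\psi_i$ yields one secondary constraint $\chi_i$.
Moreover, $\{\psi_i,\chi_j\}^*\approx\cM_{ij}\,\delta$, with no derivatives
of the delta function.}

\prg{Proof.} The momentum and Lorentz constraints generate transformations
of $\Sigma$ that preserve the ICs. We may therefore set the shift and
$\om^i{}_0$ to zero, and take the total Hamiltonian to be
$\int N(\cH_\perp+\lambda^MX_M)$. The field strengths on $\Sigma$ are
$y=y_0+\lambda$. Here $y_0$ is a function on phase space, and $\lambda$ runs
over the null directions $(u,k)$ of Table 1. We choose $\cH_\perp$ so that
$\lambda=0$ at the vacuum.

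\emph{Step 1: dependence on the lapse.} Modulo the sure constraints,
Hamilton's equations for the momenta are the components of \eqref{FEa} that
contain normal derivatives. Together with \eqref{FEb}, they express
\begin{equation}
(\nab_\perp h)P\,,\qquad (\nab_\perp f)P\,,\qquad
(\nab_\perp t)n\,,\qquad (\nab_\perp r)n                      \label{evol}
\end{equation}
through $y$, $n$ and the tangential covariant derivatives of $y$. The lapse
does not occur in these expressions. Now
$$
\dot\phi[u]\approx\int N\big[u\cdot\nab_\perp h-x\cdot(\nab_\perp t)n\big]\area\,,
$$
because the terms with $\dot n$ multiply $h-\sA t$, which vanishes on
$\Sigma$. The same holds for $\Phi[k]$. Thus $\dot X_M$ equals $N$ times an
expression that is independent of the lapse. The consistency conditions of
the paired ICs fix their own multipliers, and the others become
\begin{equation}
\dot\psi_i\approx N\big(\chi_i+\cD_{ij}\lambda^j\big)\approx0\,. \label{chi}
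\end{equation}
Here $\chi_i$ is a local function on phase space, defined by
$\{\psi[\zeta],H[N]\}^*\approx\chi[N\zeta]$ with $H[N]=\int N\cH_\perp$.

In cases (I) and (II), \eqref{chi} says $\chi_i\approx0$. The same is true
in case (III). If \eqref{chi} has a small solution $\lambda$, then \eqref{w}
gives $w=0$, so that $\cD=0$ and $\chi=0$. Conversely, if $\chi=0$, then
$\lambda^j=0$ is a solution, and again $w=0$ and $\cD=0$. From now on, weak
equalities include $\chi\approx0$.

\emph{Step 2: the time derivative of $\cD$.} In cases (I) and (II), it
vanishes. In case (III), along the flow of $H[N]$,
$$
\dot\cD\approx N\,\frac{\partial\cD}{\partial y}\,\nab_\perp y
 +\frac{\partial\cD}{\partial n}\,\dot n\,.
$$
The last term is zero, since $\cD(y,n)=0$ for all nearby normals when $w=0$.
The quantities \eqref{evol} determine $\nab_\perp y$ up to the null
directions, on which $\cD$ does not depend. In all cases, therefore,
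$\{\cD,H[N]\}^*\approx N\Gamma$, where the matrix $\Gamma$ is independent of
$N$.

\emph{Step 3: the Jacobi identity.} Write
$\{\psi[\zeta],\chi[\zeta']\}^*\approx\int\zeta\,\cM\zeta'$, where $\cM$ is
a priori a spatial differential operator. We use
$$
\{\psi[\zeta],\{\psi[\zeta'],H[N]\}^*\}^*-(\zeta\leftrightarrow\zeta')
 =\{\{\psi[\zeta],\psi[\zeta']\}^*,H[N]\}^*\,.
$$
The inner brackets on the left equal $\chi[N\zeta']$ and $\chi[N\zeta]$, up
to primary and sure constraints. These commute weakly with $\psi$, because
$\cD\approx0$ and $\chi\approx0$. The inner bracket on the right equals
$\int\zeta\,\cD\zeta'$, up to primary ICs, which commute weakly with $H[N]$.
We thus obtain the operator identity
$$
\cM\circ N-N\circ\cM^\dagger=N\Gamma\qquad\text{for every function }N.
$$
Taking $N=1$ gives $\cM^\dagger=\cM-\Gamma$, and then
$\cM\circ N=N\circ\cM$. A differential operator that commutes with
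multiplication by all functions has order zero. \hfill$\square$

\subsection*{Stability under linearization}

It remains to show that the matrix $\cM$ is invertible. By continuity, it is
enough to do so at the vacuum. There, $\cM$ is block diagonal in $J$, by
rotation and reflection symmetry. Its blocks are the coefficients of the
unpaired multipliers in the linearized conditions $\dot\chi\approx0$. At
this order, the paired multipliers do not depend on the unpaired ones, since
$\Delta_{pu}=0$ at the vacuum.

Let $\phi_J$ be unpaired, so that $A_J=0$ and $B_J\ne0$. Modulo the sure
constraints, $\chi_J$ is a component of an equation in the left column of
\eqref{lin}. For $J=+,-,1,2$, respectively, it is
\begin{center}
\eqref{lina},\quad the normal part of \eqref{linb},\quad the tangential part
of \eqref{linb},\\ and the tangential traceless part of \eqref{linc}.
\end{center}
To find $\dot\chi_J$, apply $\nab_\perp$, $\dv$, $\rot$ or $C$,
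respectively, to that equation. The corresponding component of the result is
$\nab_\perp\chi_J$, rotated by $\Om$ for $J=1,2$, plus tangential
derivatives of equations that already hold on $\Sigma$. We use the first
identity \eqref{ids} for $J=2$, and eliminate the remaining normal
derivative with the right column of \eqref{lin}. Up to numerical factors,
this gives
\begin{align*}
J=+:&\qquad \frac{\nu_0}{B_+}\big[2\mu_1v+B_1\rot w\big]_\perp=0\,,\\
J=-:&\qquad \frac{\nu_1}{B_-}\,\mu_0\alpha=0\,,\\
J=1:&\qquad \frac{\nu_1}{B_1}\big[2\mu_1v+B_+\nab\sigma\big]_\bi=0\,,\\
J=2:&\qquad {}^T\Big[\frac{\nu_2}{B_2}\big(\mu_2S+b_5Lw\big)
      +L\big(\nu_1w+\tfrac12A_-\nab\alpha\big)\Big]_{\bi\bj}=0\,.
\end{align*}
In the last line, we also used \eqref{linb} to replace $a_2\rot v$.

By Table 1, the multiplier of $\phi_J$ enters these equations through
$v_\perp$, $\alpha$, $v_\bi$ and ${}^TS_{\bi\bj}$, respectively. The other
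terms are tangential derivatives of components that do not contain it. The
block of $\cM$ is therefore $\kappa_J/B_J$ times a nondegenerate form.

Equations \eqref{lina}--\eqref{linc} are symmetric under the interchange of
their two columns, which exchanges $A$ with $B$, $\mu$ with $\nu$, and $+$
with $-$. For an unpaired $\Phi_J$, the block is thus $\kappa_J/A_J$ times a
nondegenerate form. Hence $\cM$ is invertible near the vacuum. The
conditions $\dot\chi\approx0$ determine the remaining multipliers
algebraically, and the algorithm ends, just as in the linearized theory.

The Dirac brackets of $(\psi,\chi)$ form a block-triangular matrix with a
local inverse. So all primary and secondary ICs are second class and
regular. Their number is $N_2=2\sum_{J\in\cA\cup\cB}d_J$. The $N_1=12$ sure
constraints, corrected by multiples of the ICs, are first class, because
they generate the local Poincar\'e transformations \cite{BN,BC12}. They are
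also regular, since no nontrivial such transformation of compact support
fixes the vacuum data. With 18 field components, the physical phase space
has dimension
$$
N^*=36-2N_1-N_2=2\Big(6-\sum_{J\in\cA\cup\cB}d_J\Big)\,.
$$
This completes the proof of Theorem 1. \hfill$\square$

\prg{Remark.} The proof of stability used only $\kappa_J\ne0$ for
$J\in\cA\cup\cB$. It also shows that the vacuum determinant of all
second-class constraints is proportional to
$$
\prod_{J\ \rm paired}\kappa_J^{\,d_J}\prod_{J\ \rm unpaired}\kappa_J^{\,2d_J}\,.
$$
The $0^+$ model of \cite{BC13,BCnote} has $\cA=\{-,2\}$ and $\cB=\{-,1,2\}$.
The product is then
$\kappa_-\kappa_2^2\kappa_1^4=\bar a^{10}(\bar a+a_2)^4$. This is their
determinant $W^{10}(W-a_2)^4$, evaluated at the vacuum value $W=-\bar a$.
Their $0^-$ model has $\cA=\{+,1,2\}$ and $\cB=\{+,2\}$, and falls under
case (a).

\section{Stable sectors without ghosts and tachyons}

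We now take $q=0$. The conditions for the absence of ghosts and tachyons
were found in \cite{HN}, and we rederive them in our parameters. Let $\beta$
be the perturbation of the triad. With $t$ and $r$ as auxiliary fields, the
quadratic Lagrangian is
$$
h\cdot(\curl\beta+\hat\om)+(a\beta+f)\cdot\curl\om
 +\tfrac a2\,\om\cdot\hat\om-\tfrac12h\cdot t-\tfrac12f\cdot r\,.
$$
The shifts $\beta\to\beta-f/a$ and $\om\to\om-h/a$ split it into the
Einstein--Cartan part, which has no local DoF, and
$$
-\frac1a\,h\cdot\curl f-\frac1{2a}\,h\cdot(at+\hat h)-\frac12f\cdot r\,.
$$
For a mode at rest, the energy density is minus the sum of the last two
terms. By the linearized equations \eqref{FEa}, these two terms have equal
time averages. The energy density is thus the average of $r\cdot\sB r$.

At rest, $rn=0$, and $r$ has the form of the tensor $k$ in Table 1. By the
analogue of \eqref{hess}, $k\cdot\sB k$ is a positive multiple of $B_J$ for
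$J=\pm,2$. For $J=1$, it is a negative multiple, because $\xi^2<0$. Now put
$$
y_0=\frac1a\,,\qquad y_1=\frac1{a+a_2}\,,\qquad
y_2=\frac1{a-a_1}\,,\qquad y_3=\frac1{a+2a_3}\,.
$$
By \eqref{mass}, a propagating mode has positive energy and $m_J^2>0$
exactly when
\begin{equation}
\begin{aligned}
0^+&:\quad b_4+2b_6>0,\quad y_0>y_1\,; &\qquad
0^-&:\quad b_5>0,\quad y_2>y_3\,;\\
1&:\quad b_4+b_5<0,\quad y_1>y_2\,; &
2&:\quad b_4>0,\quad y_2>y_0\,.
\end{aligned}                                                 \label{unit}
\end{equation}
We do not restrict the sign of $a$, since there is no massless graviton.

\prg{Theorem 2.} {\it Around a nondegenerate Minkowski vacuum, a theory
\eqref{L} with at least one propagating mode is canonically stable and free
of ghosts and tachyons if and only if it belongs to one of the four families
in Table 4.}

\begin{center}
\renewcommand{\arraystretch}{1.2}
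\begin{tabular}{ccll}
\multicolumn{4}{c}{Table 4. Stable theories without ghosts and tachyons}\\
\hline\hline
Modes & DoF & Critical conditions & Inequalities\\
\hline
$0^+$ & 1 & $b_4=0$, and $b_5=0$ or $A_1=A_-=0$ & $b_6>0$,\ \ $y_0>y_1$\\
$2$ & 2 & $A_1=A_-=0$,\ \ $b_4+2b_6=0$ & $b_4>0$,\ \ $y_2>y_0$\\
$1$ & 2 & $a_2=A_-=0$,\ \ $b_4=b_6=0$ & $b_5<0$,\ \ $y_0>y_2$\\
$0^+,\,1$ & 3 & $A_-=0$,\ \ $b_4=0$ & $b_5<0<b_6$,\ \ $y_0>y_1>y_2$\\
\hline\hline
\end{tabular}
\end{center}

\prg{Proof.} Suppose first that $0^-$ propagates. By case (a), neither
$\phi_1$ nor $\phi_2$ is unpaired. So for $J=1,2$, either the mode $J$
propagates or $B_J=0$. Then \eqref{unit} requires $b_4\ge0$ and
$b_4+b_5\le0$, which contradicts $b_5>0$. Hence $0^-$ is absent, and the
following spectra remain.
\begin{itemize}
\item For $\{0^+,1,2\}$, we would need $y_0>y_1>y_2>y_0$, which is
impossible.
\item For $\{0^+,2\}$, all stable sectors have $\cA=\{-,1\}$. Then
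$y_1=y_2$, and the same contradiction follows.
\item For $\{1,2\}$, the inequalities force $b_5\ne0$ and $a_2\ne0$. Thus
$\cA=\{-\}$ and $\cB=\{+\}$, which is unstable by case (d).
\item For $\{0^+,1\}$, the inequalities force $a_1\ne0$. Hence $b_4=0$, and
so $b_5\ne0$. Thus $\cA=\{-\}$ and $\cB=\{2\}$, which is stable. This is the
fourth family.
\item The stable sectors with a single mode are those with the entry
$\mathbf 1$ or $\mathbf 2$ in Table 3. With \eqref{unit}, they give the
first three families.
\end{itemize}
Conversely, each family lies in stable sectors and satisfies \eqref{unit}.
\hfill$\square$

\medskip
The first family extends the scalar model of \cite{BC13,BCnote} to general
torsion couplings. In the second, $b_5$ is arbitrary, and $b_5=-b_4$ is
Aoki's model \cite{Aoki}. The last two appear to be new. The pure spin-1
theory is
\begin{equation}
\cL_G=-aR^{ij}{}_{ij}
 +\tfrac12a_1T^{ijk}\big({}^{(1)}T-\tfrac12{}^{(3)}T\big)_{ijk}
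 +b_5R_{[ij]}R^{[ij]}\,,\qquad
m_1^2=\frac{4a(a-a_1)}{a_1b_5}\,,
\end{equation}
where $R_{ij}$ is the Ricci tensor. One may take, for instance, $a>0$,
$a_1<0$ and $b_5<0$. An example from the fourth family is $a_2=a_3=a>0$,
$a_1=-2a$, $b_4=0$ and $b_5<0<b_6$. It has $m_+^2=3a/b_6$ and
$m_1^2=-24a/b_5$.

\section{Concluding remarks}

\noindent
--- Table 3 settles the canonical stability of all sectors with propagating
torsion around nondegenerate vacua. The answer depends only on which
critical parameters vanish, and it is the same for Minkowski, dS and AdS
backgrounds.

\medskip\noindent
--- A theory whose only mode is $0^-$ always falls under case (a). The
instability found in \cite{BC13} therefore cannot be cured by a nonminimal
choice of couplings. The $0^-$ mode is stable in some larger spectra, but in
Minkowski space these always contain a ghost.

\medskip\noindent
--- A massive spin-1 torsion mode can propagate in 3D with positive energy
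and with no additional nonlinear DoF near the vacuum. A spin-2 mode can do
so only if it is the sole mode.

\medskip\noindent
--- Our results are local in field space. They do not exclude bifurcations
at finite field strength, which were studied for the $0^+$ model in
\cite{BC13} and for zwei-dreibein gravity in \cite{BDP}. Nor do they
establish hyperbolicity or causality. We have not classified the degenerate
vacua, which include the massless points and the (A)dS vacua with nonzero
torsion.

\end{document}
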